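\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\MakeSet}{\mathsf{MakeSet}}
\newcommand{\Insert}{\mathsf{Insert}}
\newcommand{\Union}{\mathsf{Union}}
\newcommand{\Find}{\mathsf{Find}}
\newcommand{\Delete}{\mathsf{Delete}}
\newcommand{\LocalDelete}{\mathsf{LocalDelete}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\parent}{\operatorname{parent}}
\newcommand{\VAL}{\operatorname{VAL}}
\newcommand{\Marks}{\mathcal{M}}

\title{Union-Find with Constant-Time Deletions:\\
       Simultaneous Worst-Case and Amortized Optimality}
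\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Hong recently showed that union-find can support deletions in constant
time at every point of the worst-case union/find tradeoff.  They left open
whether inverse-Ackermann amortized bounds can hold at the same time.  We show
that they can, with the best possible costs for both union and find.  For all
$k\ge2$ and $d\ge1$ we give a linear-space structure in which $\Delete$ takes
$O(1)$ worst-case time, $\Union$ takes $O(k)$ worst-case and $O(d)$ amortized
time, and $\Find$ takes
\[
  O\bigl(\log_k n+\alpha_d(n)\bigr)\text{ worst-case time}
  \qquad\text{and}\qquad
  O\bigl(\alpha_d(n)\bigr)\text{ amortized time}.
\]
Here $n$ is the current size of the queried set and $\alpha_d$ is an inverse of
Ackermann's function.

The union budget $k$ may also be a nondecreasing function of the current size
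of the smaller input.  The term $\log_k n$ then becomes the number of iterations
of $x\mapsto x\,k(x)$ needed to pass from $1$ to beyond $n$.  We prove a matching
cell-probe lower bound for all polynomially sublinear budgets.  For example,
when unions on sets of size $n$ may take $O(n^\varepsilon)$ time, the optimal
worst-case find time is $\Theta(\log\log n)$.  The structure is a single forest
with path compression, in which unions compress selected high-rank nodes in
advance and a deletion lifts at most four subtrees.
\end{abstract}

\section{Introduction}

Union-find without deletions has two tight tradeoffs.  In the worst case,
$O(k)$ time per union allows $O(\log_k n)$ time per
find~\cite{Blum1986,Smid1988}.  In the amortized sense, $O(d)$ time per union
allows $O(\alpha_d(n))$ time per find~\cite{Tarjan1975,TarjanVanLeeuwen1984},
and La Poutr\'e showed that the latter bound can hold for each individual
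find~\cite{LaPoutre1990}.  Both tradeoffs are optimal in the cell-probe
model~\cite{FredmanSaks1989,ABR1999}.  Alstrup, Ben-Amram, and Rauhe attained
them simultaneously~\cite{ABR1999}; see~\cite{PatrascuThorup2011} for an
overview.

Once elements can be deleted, one wants these bounds in terms of the size that a
set has now, however large it once was.  Kaplan, Shafrir, and Tarjan gave such
bounds in the worst-case setting and in the amortized setting, with a deletion
costing as much as a find~\cite{KST2002}.  Along the worst-case tradeoff, the
deletion time was lowered to $O(\log^* n)$ in~\cite{AGRT2003}.  For
constant-time unions, Alstrup, Thorup, G\o rtz, Rauhe, and Zwick achieved
constant-time deletion with logarithmic worst-case and inverse-Ackermann
amortized finds~\cite{ATGRZ2014}, and Ben-Amram and Yoffe simplified their
structure~\cite{BenAmramYoffe2011}.  Most recently, Li and Hong achieved
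constant-time deletion for every fixed $k$~\cite{LiHong2026}.  Their bounds are
worst-case only, and they leave open the addition of a current-size amortized
bound.  We answer this question and also remove the restriction to fixed $k$.
Table~\ref{tab:comparison} shows four instances of the result.

\begin{table}[t]
  \centering
  \small
  \caption{Union-find with deletions, with $O(\cdot)$ omitted.  Here $n$ is the
  current set size, $\alpha=\alpha_1$, and $0<\varepsilon<1$ is fixed.  A dash
  marks a result quoted for its worst-case bounds only.}
  \label{tab:comparison}
  \begin{tabular}{@{}lccccc@{}}
    \toprule
    & \multicolumn{2}{c}{$\Union$} & \multicolumn{2}{c}{$\Find$} & $\Delete$\\
    Result & worst case & amortized & worst case & amortized & worst case\\
    \midrule
    Kaplan et al.~\cite{KST2002} & $k$ & -- & $\log_k n$ & -- & $\log_k n$\\
    Alstrup et al.~\cite{AGRT2003} & $k$ & -- & $\log_k n$ & -- & $\log^* n$\\
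    Alstrup et al.~\cite{ATGRZ2014} & $1$ & $1$ & $\log n$ & $\alpha(n)$ & $1$\\
    Li--Hong~\cite{LiHong2026} & $k$ & -- & $1+\log_k n$ & -- & $1$\\
    \midrule
    This paper & $k$ & $\log^* k$ & $1+\log_k n$ & $\alpha(n)$ & $1$\\
     & $k$ & $1$ & $\alpha(n)+\log_k n$ & $\alpha(n)$ & $1$\\
     & $\sqrt{\log n}$ & $1$ & $\log n/\log\log n$ & $\alpha(n)$ & $1$\\
     & $n^\varepsilon$ & $1$ & $\log\log n$ & $\alpha(n)$ & $1$\\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph{Our approach.}
Li and Hong obtain shallow trees by making ranks grow in base $k$.  We keep
binary ranks and make parent pointers skip over many of them.  The classical
analysis of path compression implicitly assigns to each rank a short list of
thresholds, which we call \emph{marks}, and it pays for a pointer change
whenever a node's parent rank passes a mark.  Our unions make these pointer
changes without waiting for a find.  A node receives this treatment only while
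its rank is within about $\log k$ of the root rank, so one union handles $O(k)$
nodes.

The resulting height conditions are all lower bounds on parent ranks.  Path
compression and deletion repair only move nodes upward, so neither can violate
them.  In particular, deletion ignores $k$ and $d$ altogether.

\paragraph{Contributions.}
\begin{enumerate}[leftmargin=2em]
  \item We attain the worst-case and amortized tradeoffs together, with
  constant-time deletion and with time and space measured by current set sizes.
  \item We extend the upper bound to union budgets that depend on the size of
  the smaller input set.
  \item We prove a matching lower bound for size-dependent budgets.  For
  constant budgets it is the bound of~\cite{ABR1999}.  For budgets
  $n^\varepsilon$, where that bound is constant, it gives $\Omega(\log\log n)$.
\end{enumerate}

\section{Model and Main Results}
\label{sec:model}

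We maintain disjoint nonempty sets under the operations of~\cite{LiHong2026},
to which we add insertion.
\begin{description}[leftmargin=8.5em,style=nextline]
  \item[$\MakeSet(x)$] Form a new set $\{x\}$ and report its identifier.
  \item[$\Insert(x,A)$] Add a new element $x$ to the set $A$.
  \item[$\Union(A,B,C)$] Merge two different sets, given by their identifiers
  $A$ and $B$, into a set called $C$.
  \item[$\Find(x)$] Report the identifier of the set that holds $x$.
  \item[$\Delete(x)$] Given only a handle to $x$, take $x$ out of its set.  The
  set keeps its identifier, or disappears if it becomes empty.
\end{description}
The upper bound holds on a word RAM, or on a pointer machine with unit-cost
arithmetic on integers of logarithmic length in the number of elements and the
numerical parameters.  Space is the number of words in allocated records.
Released records are kept on free lists.

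Logarithms have base two, and $f^{(i)}$ is the $i$th iterate of $f$.  We use
Ackermann's function and its inverse in the form
\[
  F_0(x)=x+1,\qquad F_{j+1}(x)=F_j^{(x+1)}(x),\qquad
  \alpha_d(n)=\min\{j\ge1:F_j(d)>n\}.
\]
For integers $x\ge1$, the value $F_j(x)$ is strictly increasing in both $j$ and
$x$, and
\begin{equation}
  F_1(x)=2x+1,\qquad F_2(x)\ge\max\{2^x,x^2\},\qquad
  F_{j+1}(x)\ge F_j(F_j(x)).
  \label{eq:ackermann}
\end{equation}
Up to an additive constant, $\alpha_d(n)$ is the function $\alpha(dn,n)$
of~\cite{Tarjan1975}.

A \emph{budget} is a nondecreasing function $k:[1,\infty)\to[2,\infty)$.  Put
\[
  g(x)=x\,k(x),\qquad L_k(n)=\min\{i:g^{(i)}(1)>n\}.
\]
A budget is \emph{effective} if, for integers $i\ge0$ and $j\ge1$, the inequality
$k(2^i)>2^j$ can be tested in time polynomial in $j$.  The following budgets are
effective.
\begin{itemize}[leftmargin=2em]
  \item A constant integer $k$, for which $L_k(n)=1+\lfloor\log_k n\rfloor$.
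  \item $k(x)=2+\sqrt{\log x}$, for which $L_k(n)=\Theta(\log n/\log\log n)$.
  \item $k(x)=2x^\varepsilon$ with fixed rational $0<\varepsilon<1$, for which
  $L_k(n)=\Theta(\log\log n)$.
\end{itemize}

\begin{theorem}[Main theorem]
\label{thm:main}
For every effective budget $k$ and every integer $d\ge1$, there is a
deterministic data structure with the following properties.  All sizes count
the live elements at the time in question.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
  \item A set of size $n$ occupies $O(n)$ words.
  \item $\MakeSet$, $\Insert$, and $\Delete$ take $O(1)$ worst-case time.
  \item $\Union(A,B,C)$ takes $O\bigl(k(\min\{|A|,|B|\})\bigr)$ worst-case time.
  \item $\Find$ in a set of size $n$ takes $O(L_k(n)+\alpha_d(n))$ worst-case
  time.
  \item Consider $m$ operations starting from the empty structure, including
  $U$ unions and $M$ finds in sets of sizes $n_1,\ldots,n_M$.  For every integer
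  $D\ge d$, their total time is
  \[
    O\Bigl(m+DU+\sum_{i=1}^{M}\alpha_D(n_i)\Bigr).
  \]
\end{enumerate}
The hidden constants depend only on the polynomial in the definition of
effectiveness.  For constant integer budgets they are absolute.
\end{theorem}

With $D=d$, part~(v) gives amortized costs $O(d)$ for a union and
$O(\alpha_d(n))$ for a find.  The structure does not know $D$.  Thus for $d=1$
and $M,U\ge1$ one may also take $D=\lceil M/U\rceil$, which extends the
two-parameter amortized bound of~\cite{ATGRZ2014} to every budget.  Another
choice of $d$ keeps every bound of Li and Hong.

\begin{corollary}[Fixed budgets]
\label{cor:fixed}
For every integer $k\ge2$, a linear-space structure achieves worst-case times
$O(1)$ for $\MakeSet$ and $\Delete$, $O(k)$ for $\Union$, and $O(1+\log_k n)$
for $\Find$, together with amortized times $O(\log^* k)$ for $\Union$ and
$O(\alpha_1(n))$ for $\Find$.
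\end{corollary}

\begin{proof}
Take $d=\log^* k\ge1$.  By~\eqref{eq:ackermann}, $F_3(d)$ is at least a tower of
$d+1$ twos, so it exceeds $k$.  The same inequalities give $F_{3+i}(d)>k^{2^i}$
for $i\ge0$.  Hence $\alpha_d(n)\le3+\lceil\log_k n\rceil$.  Also
$\alpha_d(n)\le\alpha_1(n)$.
\end{proof}

The term $L_k(n)$ is necessary even if nothing is deleted, and even if the
budget is evaluated at the size of the output set.

\begin{theorem}[Lower bound]
\label{thm:lower}
For all $c,\beta\ge1$ and $0<\delta\le1$ there is a $\gamma>0$ such that the
following holds.  Let $k$ be a budget satisfying
\begin{equation}
  k(x)\le c\,k(1)\,x^{1-\delta}\qquad(x\ge1),
  \label{eq:sublinear}
\end{equation}
and let $n\ge2^{24}$ be a power of two.  Consider a deterministic cell-probe
union-find structure on $n^2$ elements whose cells, addresses, and set
identifiers have $w\le\beta\log n$ bits.  Suppose that a union producing a set
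of size $x$ writes at most $c\,k(x)$ cells.  Then, after some sequence of
unions, some find in a set of size $n$ probes at least $\gamma L_k(n)-1$ cells.
\end{theorem}

Section~\ref{sec:lower} combines this theorem with the amortized lower bound of
Fredman and Saks.  It follows that both find bounds in Theorem~\ref{thm:main}
are optimal for every $d$ and every budget satisfying~\eqref{eq:sublinear}.
This includes all constant budgets, with $c=\delta=1$ in~\eqref{eq:sublinear}.

\section{A Leaf-Oriented Deletion Module}
\label{sec:local}

Compensating for a deletion by a few upward moves, measured by a value
exponential in the ranks, is an idea of Alstrup et al.~\cite{ATGRZ2014}.  It
also underlies~\cite{BenAmramYoffe2011,LiHong2026}, as does lowering the rank of
a tree that has become a star.  Our variant stores elements only at leaves and
uses a value to which nodes with one child contribute nothing.

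\subsection{Ranked trees and lifts}

\begin{definition}[Ranked tree]
A \emph{ranked tree} for a set has one leaf for each element and a root that is
not a leaf.  The remaining nodes are \emph{inner}, and each of them has at least
two children.  Every nonleaf has a nonnegative integer rank, and
$\rank(v)<\rank(\parent(v))$ for inner $v$.  The root stores an integer
\emph{weight} $W\ge1$ and has rank $\lfloor\log W\rfloor$, which we also call the
rank of the tree.
\end{definition}

Each nonroot stores its parent.  Each nonleaf $v$ stores its number of children
$\deg(v)$ and two doubly linked lists, one of its leaf children and one of its
inner children.  In a tree with $n$ leaves, counting edges gives
\begin{equation}
  \sum_{v\text{ nonleaf}}(\deg(v)-1)=n-1.
  \label{eq:degrees}
\end{equation}
In particular, there are at most $n-1$ inner nodes.  We use two constant-time
primitives.

\paragraph{Bypass.}
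If a nonroot $u$ temporarily has exactly one child, attach that child to
$\parent(u)$ and release $u$.

\paragraph{Lift.}
Let $v$ have an inner parent $u$, and let $z$ be a proper ancestor of $u$.  To
\emph{lift $v$ to $z$}, make $v$ a child of $z$, and then bypass $u$ if it has
one child left.

\medskip
A lift turns a ranked tree into a ranked tree.  Neither primitive lowers the
parent rank of any node.

\subsection{The value function}

Let $q=4/3$.  For the analysis, define
\[
  \VAL(T)=1+\sum_{v\text{ nonleaf of }T}(\deg(v)-1)\,q^{\rank(v)}.
\]
A bypass leaves the value unchanged.  Lifting a child of $u$ to $z$ therefore
increases it by
\begin{equation}
  q^{\rank(z)}-q^{\rank(u)}\ \ge\ (1-1/q)\,q^{\rank(z)}
  \ =\ \tfrac14q^{\rank(z)}.
  \label{eq:gain}
\end{equation}

\begin{lemma}[Current-size rank bound]
\label{lem:size}
If a ranked tree $T$ with $n$ leaves, weight $W$, and rank $R$ satisfies
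$\VAL(T)\ge W$, then $2^R\le W\le n^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:degrees} and $q^2<2$, we have
$W\le\VAL(T)\le nq^R\le n2^{R/2}\le n\sqrt W$.
\end{proof}

\subsection{Local deletion}

Let $x$ be a leaf that is not the only leaf of its tree, and let $y$ be its
parent.  The procedure $\LocalDelete(x)$ removes $x$.  If $y$ is a nonroot with
one child left, it sets $u=\parent(y)$ and bypasses $y$.  Otherwise it sets
$u=y$.  It then performs four rounds, each executing the one applicable case
below.
\begin{enumerate}[leftmargin=2em]
  \item If $u$ is inner, let $z=\parent(u)$, lift any child of $u$ to $z$, and
  set $u=z$.
  \item If $u$ is the root and has an inner child $v$, lift any child of $v$ to
  $u$.
  \item If $u$ is the root and has no inner child, \emph{reset} the tree: set
  its weight to one and its rank to zero, and stop.
\end{enumerate}

\begin{lemma}[Local deletion]
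\label{lem:delete}
$\LocalDelete$ runs in $O(1)$ time, produces a ranked tree, and preserves the
inequality $\VAL(T)\ge W$.  If it resets the tree, no inner node remains.
Otherwise it changes no rank and lowers no parent rank.
\end{lemma}

\begin{proof}
Only the inequality needs an argument.  After a reset, $\VAL(T)\ge1=W$.  Suppose
there is no reset, and let $t=\rank(y)$.  Removing $x$ lowers the value by
$q^t$.  Since $\rank(u)\ge t$ throughout, each of the four rounds lifts a node
to an ancestor of rank at least $t$.  By~\eqref{eq:gain}, the rounds together
raise the value by at least $q^t$.
\end{proof}

\section{Compression Marks}
\label{sec:marks}

For integers $s\ge0$ and $d\ge1$, the \emph{marks} of $s$ are the members of
\[
  \Marks_d(s)=\bigl\{F_j^{(t)}(s+d)-d\ :\ 0\le j\le s,\ 1\le t\le s+d\bigr\}.
\]
The smallest mark is $s+1$, and
\begin{equation}
  |\Marks_d(s)|\le(s+1)(s+d).
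  \label{eq:marks}
\end{equation}
For $R>s$, let $\tau_d(s,R)$ be the largest mark of $s$ that is at most $R$.

The pair $(j,t)$ corresponds to the level and index in the textbook analysis of
path compression~\cite[Section~21.4]{CLRS2009}, which descends
from~\cite{Tarjan1975,Kozen1992}.  Versions of that analysis in terms of
individual set sizes appear in~\cite{KST2002,ATGRZ2014}.  The next lemma is its
combinatorial core.  We will use it for both the worst-case and the amortized
bound.

\begin{lemma}[Path lemma]
\label{lem:path}
Let $d,n\ge1$ and $0\le s_0<s_1<\cdots<s_p=R$ be integers with $2^R\le n^2$.  At
most $2\alpha_d(n)+2$ indices $i<p$ satisfy $s_{i+1}\ge\tau_d(s_i,R)$.
\end{lemma}

\begin{proof}
Put $a=\alpha_d(n)+1\ge2$.  Since $2^{n+1}>n^2$, we have $R\le n$.
By~\eqref{eq:ackermann},
\[
  F_a(d)\ge F_{a-1}(F_{a-1}(d))>2F_{a-1}(d)>n+d\ge R+d.
\]
For each $i<p$, the level $\lambda_i=\max\{j:F_j(s_i+d)\le R+d\}$ therefore lies
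in $\{0,\ldots,a-1\}$.

At most $a$ indices have $s_i<a$.  Consider an index with $s_i\ge a$ and
$s_{i+1}\ge\tau_d(s_i,R)$.  Let $j=\lambda_i$, and let $t\ge1$ be largest with
$F_j^{(t)}(s_i+d)\le R+d$.  Then $j\le s_i$, and $t\le s_i+d$ because
$F_{j+1}(s_i+d)>R+d$.  Hence $F_j^{(t)}(s_i+d)-d$ is a mark of $s_i$ that is at
most $R$, so it is at most $s_{i+1}$.  It follows that
\[
  F_j(s_{i+1}+d)\ge F_j^{(t+1)}(s_i+d)>R+d,
\]
and every later index has level less than $j$.  The indices under consideration
thus have distinct levels, so there are at most $a$ of them.
\end{proof}

\begin{lemma}[Computing marks]
\label{lem:compute}
$\tau_d(s,R)$ can be computed in $O((R-s)^4)$ time.
\end{lemma}

\begin{proof}
Let $\Delta=R-s$.  Since $F_j(x)\ge x+j+1$, only levels
$j\le\min\{s,\Delta-1\}$ can produce a mark that is at most $R$.  Tabulate these
functions in order on the integers of $[s+d,R+d]$, recording values above $R+d$
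as $\infty$.  Iterating any $F_j$ leaves this interval within $\Delta+1$ steps.
Each of the $O(\Delta^2)$ entries therefore needs $O(\Delta)$ lookups in the
preceding table, and a lookup in a linked list costs $O(\Delta)$.  Another
$O(\Delta^2)$ lookups enumerate the marks that are at most $R$.
\end{proof}

\section{Watched Nodes}
\label{sec:watched}

The budget determines how long unions attend to a node.  For a rank $s$ and a
tree rank $R$, define
\[
  h(s)=\bigl\lceil\log k(2^{\lfloor s/2\rfloor})\bigr\rceil,\qquad
  \ell(R)=\min\{s\ge0:s+h(s)>R\},\qquad
  \omega(R)=R-\ell(R).
\]
The function $h$ is positive and nondecreasing, so $s+h(s)$ is strictly
increasing.  Consequently $s<\ell(R)$ if and only if $R\ge s+h(s)$.  Moreover,
$\ell(R)\le R$ and $\ell(R)\le\ell(R+1)\le\ell(R)+1$.  Finally, the inequality
$R<\ell(R)+h(\ell(R))$ shows that
\begin{equation}
  \omega(R)<h(b)\qquad\text{whenever }b\ge\ell(R).
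  \label{eq:width}
\end{equation}

In a tree of rank $R$, an inner node is \emph{watched} if its rank is at least
$\ell(R)$, and \emph{retired} otherwise.  The root stores $\ell(R)$ and a
\emph{directory}, which is a doubly linked list of $\omega(R)$ headers for the
ranks $s=\ell(R),\ldots,R-1$, in increasing order.  Header $s$ stores $s$ and
$\tau_d(s,R)$.  It is also the sentinel of a circular doubly linked list of
nodes, called \emph{bucket $s$}.  When a node in a bucket is bypassed, it is
unlinked from the bucket.  This takes constant time and needs no access to the
root.

Given $\ell(R)$, we can build a directory for rank $R+1$, with empty buckets, in
time polynomial in $\omega(R)+1$.  Indeed, $\ell(R+1)=\ell(R)$ exactly when
$k(2^{\lfloor\ell(R)/2\rfloor})>2^{\omega(R)+1}$, which is one budget test.  The
at most $\omega(R)+1$ headers are then filled in by Lemma~\ref{lem:compute}.  No
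precomputed table is needed.

\begin{invariant}[Value and parent ranks]
\label{inv:main}
Between operations, each set is represented by a ranked tree $T$.  If $T$ has
weight $W$ and rank $R$, then:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
  \item $\VAL(T)\ge W$;
  \item bucket $s$ contains exactly the watched nodes of rank $s$, and each of
  them has parent rank at least $\tau_d(s,R)$;
  \item every retired node of rank $s$ has parent rank at least $s+h(s)$.
\end{enumerate}
\end{invariant}

An inner child of the root automatically meets whichever parent-rank condition
applies to it.

\section{Operations}
\label{sec:operations}

A set identifier refers to a record that has mutual pointers with the root of
the set's tree.  An element handle refers to the element's leaf.

\subsection{\texorpdfstring{$\MakeSet$ and $\Insert$}{MakeSet and Insert}}

$\MakeSet(x)$ creates a root of weight one and rank zero, with an empty
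directory and the single leaf $x$.  $\Insert(x,A)$ attaches a new leaf to the
root of $A$ and leaves the weight unchanged.

\subsection{\texorpdfstring{$\Union$}{Union}}

Name the inputs so that their weights satisfy $W_A\ge W_B$, and call $B$ the
\emph{loser}.  Let $z_A,z_B$ be the roots and $a\ge b$ their ranks.  The union
is \emph{light} if $b<\ell(a)$ and \emph{heavy} otherwise.  The new weight and
rank are
\[
  W=\begin{cases}
      W_A     & \text{for a light union},\\
      W_A+W_B & \text{for a heavy union},
    \end{cases}
  \qquad r=\lfloor\log W\rfloor.
\]
Then $r\in\{a,a+1\}$, and one comparison determines $r$ if each root also stores
the least power of two above its weight.  In both cases $r>b$: a light union
has $b<\ell(a)\le a$, and a heavy union has $W\ge2W_B$.

\paragraph{Linking.}
Give $z_A$ weight $W$, rank $r$, and identifier $C$.  Make $z_B$ a child of
$z_A$, and bypass $z_B$ if it has only one child.

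\paragraph{Choosing the directory.}
If $r=a$, the result keeps the directory of $A$, and that of $B$ is
\emph{obsolete}.  If $r=a+1$, build a directory for rank $r$; both input
directories are then obsolete.  If $z_B$ still exists and $b\ge\ell(r)$, put
$z_B$ in bucket $b$ of the result.

\paragraph{Emptying obsolete directories.}
For each obsolete directory, with old rank $R\in\{a,b\}$, process its buckets
$s$ in increasing order.
\begin{enumerate}[leftmargin=2em]
  \item If $s\ge\ell(r)$ and $\tau_d(s,R)=\tau_d(s,r)$, concatenate the whole
  bucket to bucket $s$ of the result.
  \item Otherwise, while the bucket is nonempty, remove a node $v$ from it and
  \emph{visit} $v$.  A visit lifts $v$ to $z_A$, unless $v$ is already a child
  of $z_A$.  If $s\ge\ell(r)$, it also puts $v$ in bucket $s$ of the result.
\end{enumerate}
Then release the obsolete headers.

Matching headers are found by scanning the result's directory from its low end.
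Since $\ell(r)\ge\ell(R)$, an obsolete directory costs $O(\omega(R)+1)$ apart
from visits.  Likewise, bucket $b$ is reached in $O(\omega(b)+1)$ steps.  The
time of a union is therefore
\begin{equation}
  O\bigl(1+\omega(b)+\text{number of visits}\bigr),
  \quad\text{plus }\operatorname{poly}(\omega(a)+1)\text{ if }r=a+1.
  \label{eq:union-cost}
\end{equation}

\subsection{\texorpdfstring{$\Find$}{Find}}

Let $v_0,\ldots,v_p$ be the path from the parent of $x$ to the root.  For
$i=p-2,p-3,\ldots,0$, in this order, lift $v_i$ to $v_p$.  Return the identifier
attached to $v_p$.  The lifts are well defined: when the turn of $v_i$ comes,
neither $v_i$ nor $v_{i+1}$ has lost a child, so neither has been bypassed.  The
time is $O(p+1)$.

\subsection{\texorpdfstring{$\Delete$}{Delete}}

The leaf $x$ is the only leaf of its tree exactly when it is the only child of a
root.  In that case release the set.  Otherwise run $\LocalDelete(x)$.  If this
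resets the tree, the procedure is at the root and all buckets are empty.  Return
the entire header list to the free list with one splice, and store $\ell(0)=0$.

\section{Correctness}
\label{sec:correctness}

Lifts and bypasses keep every leaf in its tree, so $\Find$ returns the correct
identifier.  It remains to check the invariant.

\begin{lemma}[Preservation of the invariant]
\label{lem:invariant}
Every operation preserves Invariant~\ref{inv:main}.  During the lifetime of an
inner node, its own rank is fixed, and neither its parent rank nor the rank of
its tree decreases.
\end{lemma}

\begin{proof}
Only roots change rank, and an inner node never becomes a root.  A rank
decreases only in a reset, when the tree has no inner nodes.  Together with the
properties of lifts and bypasses, this proves the second statement.

A new singleton has value and weight one.  An insertion raises the value and
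affects no inner node.  A find consists of lifts, which raise the value and
lower no parent rank.  Deletion is covered by Lemma~\ref{lem:delete}.  In each
case, bypassed nodes leave their buckets.

Now consider a union.  Its output is a ranked tree because $r>b$.  Raising the
rank of $z_A$ does not lower the value, and its new child contributes $q^r\ge1$.
The later steps do not lower the value either.  Hence the output $T$ satisfies
\[
  \VAL(T)\ge\VAL(T_A)+\VAL(T_B)-1+q^r\ge W_A+W_B\ge W,
\]
where $T_A,T_B$ are the input trees.

For (ii) and (iii), consider an inner node of the output, of rank $s$.  If it
was already retired, it stays retired and its condition is unchanged.  If it was
in a directory that is kept, its bucket and its condition are unchanged.  If its
bucket was concatenated, it is still watched and has parent rank at least
$\tau_d(s,R)=\tau_d(s,r)$.  Otherwise it is $z_B$ or a visited node.  It is then
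a child of the root, and it was put in a bucket exactly if $s\ge\ell(r)$.
\end{proof}

\section{Worst-Case Bounds}
\label{sec:worst}

\begin{lemma}[Height]
\label{lem:height}
In the tree of a set of size $n$, every leaf has depth at most
$2L_k(n)+2\alpha_d(n)+2$.
\end{lemma}

\begin{proof}
Let $s_0<\cdots<s_p=R$ be the ranks of the proper ancestors of the leaf, so that
its depth is $p+1$.  The retired ancestors come first; suppose they have indices
$0,\ldots,u-1$.  Put $x_i=2^{\lfloor s_i/2\rfloor}$.  By Lemma~\ref{lem:size},
$1\le x_i\le n$.

If $i+2\le u$, two applications of Invariant~\ref{inv:main}(iii) give
$s_{i+2}\ge s_i+2h(s_i)$, and hence
\[
  x_{i+2}\ge x_i2^{h(s_i)}\ge x_ik(x_i)=g(x_i).
\]
Since $g$ is increasing, $g^{(\lfloor u/2\rfloor)}(1)\le n$.  Thus
$u\le2L_k(n)-1$.

The indices $u\le i<p$ belong to watched nodes, so they satisfy
$s_{i+1}\ge\tau_d(s_i,R)$.  Lemmas~\ref{lem:size} and~\ref{lem:path} give
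$p-u\le2\alpha_d(n)+2$.
\end{proof}

\begin{lemma}[Few watched nodes]
\label{lem:few}
A tree of rank $R$ has fewer than $2^{\omega(R)+2}$ watched nodes.
\end{lemma}

\begin{proof}
We show by induction over the operations that a tree of weight $W$ has at most
$W/2^s$ watched nodes of rank $s$.  Operations other than union create no inner
nodes, and they change a weight only when no inner node remains.  In a light
union, every nonleaf of $B$ has rank below $\ell(a)=\ell(r)$, so no watched node
is added.

Consider a heavy union and a rank $s$ with $\ell(r)\le s<r$.  All inner nodes of
rank $s$ in the inputs were watched.  Hence $A$ contributes at most $W_A/2^s$
nodes.  The contribution of $B$ is at most $W_B/2^s$ as well: this is the
induction hypothesis for $s<b$, only $z_B$ counts for $s=b$, and nothing counts
for $s>b$.  The induction is complete.

Summing over $s\ge\ell(R)$ and using $W<2^{R+1}$ proves the lemma.
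\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(iv)]
A set of size $n$ has at most $2n$ nodes by~\eqref{eq:degrees}, and at most
$R\le2\log n$ headers by Lemma~\ref{lem:size}.  All records have constant size,
which proves~(i).  Part~(ii) follows from the description of the operations and
Lemma~\ref{lem:delete}.  Part~(iv) follows from Lemma~\ref{lem:height}.

For~(iii), inequality~\eqref{eq:width} gives $\omega(b)<h(b)$.  If $r=a+1$, the
union is heavy, so $b\ge\ell(a)$ and~\eqref{eq:width} also gives
$\omega(a)<h(b)$.  By Lemma~\ref{lem:few}, each obsolete directory therefore
holds $O(2^{h(b)})$ nodes, and each of these is visited at most once.
By~\eqref{eq:union-cost}, the union takes time
\[
  O\bigl(2^{h(b)}\bigr)=O\bigl(k(2^{\lfloor b/2\rfloor})\bigr).
\]
Finally, $2^b\le W_B\le W_A$.  Lemma~\ref{lem:size}, applied to both inputs,
yields $2^{b/2}\le\min\{|A|,|B|\}$.
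\end{proof}

\section{Amortized Bounds}
\label{sec:amortized}

Although resets and light unions discard weight, high ranks remain rare over an
entire execution.

\begin{lemma}[Rank census]
\label{lem:census}
In an execution with $U$ unions, for every $s\ge0$, at most $2U/2^s$ unions have
a loser of rank $s$, and at most $2U/2^s$ unions build a directory for rank $s$.
In particular, at most $2U/2^s$ inner nodes of rank $s$ ever exist.
\end{lemma}

\begin{proof}
Whenever a tree of weight one enters a union, issue it a fresh token.  At most
$2U$ tokens are issued.  A heavy union pools the tokens of its inputs, a light
union destroys the loser's tokens, and a reset destroys all tokens of its tree.
A union of two trees of weight one is heavy, so every union outputs a tree of
weight at least two.  By induction, each input and output of a union holds as
many tokens as its weight.

While a token exists, the rank of the tree holding it never decreases.  A loser
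of rank $s$ holds at least $2^s$ tokens.  Each is then destroyed or passes to a
tree of larger rank, so it is never again held by a loser of rank $s$.  A union
that builds a directory for rank $s$ moves at least $2^s$ tokens from trees of
rank below $s$ to a tree of rank $s$.  This also happens at most once per token.
The last statement holds because every inner node arises as the root of a loser.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
Fix $D\ge d$.  Operations other than unions and finds cost $O(m)$ in total.

Since $\omega(R)\le R$, equation~\eqref{eq:union-cost} and
Lemma~\ref{lem:census} bound the time of all unions, apart from visits, by
\[
  \sum_{s\ge0}\frac{2U}{2^s}\operatorname{poly}(s+1)=O(U).
\]
A node of rank $s$ is visited only when it retires or when the rank of its tree
reaches or passes a new mark in $\Marks_d(s)$.  By Lemma~\ref{lem:invariant}, it
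is visited at most $1+|\Marks_d(s)|$ times.

Consider a find in a set of size $n$, with path $v_0,\ldots,v_p$ and ranks
$s_0<\cdots<s_p=R$.  Apply Lemma~\ref{lem:path} with $D$ in place of $d$.  All
but $2\alpha_D(n)+2$ of the indices $i<p$ satisfy
\[
  s_{i+1}<\tau_D(s_i,R)\le R.
\]
For such an index, the find lifts $v_i$ to the root, which moves its parent rank
from below the mark $\tau_D(s_i,R)$ to at least that mark.  Charge the index to
the pair consisting of $v_i$ and this mark.  Parent ranks of inner nodes never
decrease, so no pair is charged twice.

By~\eqref{eq:marks} and Lemma~\ref{lem:census}, the number of visits and charges
is at most
\[
  \sum_{s\ge0}\frac{2U}{2^s}\bigl(1+2(s+1)(s+D)\bigr)=O(DU).
\]
The uncharged work of the $i$th find is $O(\alpha_D(n_i))$, which completes the
proof.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We prove Theorem~\ref{thm:lower} by the chronogram method of Fredman and
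Saks~\cite{FredmanSaks1989}.  For a uniform bound on the union time, the sharp
result is due to Alstrup, Ben-Amram, and Rauhe~\cite{ABR1999}.  Here the lengths
of the epochs follow the budget.

Let $n=2^\nu$ and start with $n^2$ singletons.  In each round $i=1,\ldots,\nu$,
order the current sets uniformly at random and unite them in consecutive pairs.
Round $i$ consists of $n^2/2^i$ unions, each producing a set of size $2^i$.
Number the $n$ final sets in order of creation.  All state kept between
operations is regarded as part of the memory.  Put $\eta=1/(18\beta)$.

\begin{lemma}[One epoch]
\label{lem:epoch}
Let $0\le s<t\le\nu$ and $m=n^2/2^s$.  Suppose that $n\le\eta m$ and that the
rounds after round $t$ always write at most $\eta m$ cells in total.  After round
$\nu$, perform a find on a uniformly random element.  With probability at least
$1/4$, it probes a cell last written in one of the rounds $s+1,\ldots,t$.
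\end{lemma}

\begin{proof}
Condition on the first $s$ rounds, and call the $m$ sets present after them
\emph{blocks}.  By symmetry, the map from blocks to final sets is uniform among
the maps that assign $m/n$ blocks to each final set.

A \emph{description} consists of at most $\eta m$ address--content pairs and an
ordered list of $n$ distinct identifiers.  The number of descriptions is at most
\[
  (\eta m+1)\,2^{3\eta mw}\le2^mn^{m/6}.
\]
A description makes a prediction for each element $x$ as follows.  Take the
memory after round $s$, overwrite the listed cells, and run $\Find(x)$.  If the
run returns the $j$th listed identifier, predict that $x$ lies in final set $j$.
Otherwise predict nothing.  The description \emph{succeeds} if it predicts
correctly for at least half of all elements.

Fix a description.  Call $j$ a \emph{candidate} of a block if $j$ is predicted
for at least a quarter of the block's elements.  A block has at most four
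candidates.  If the description succeeds, at least $m/3$ blocks are assigned to
one of their candidates, since otherwise the fraction of correct predictions is
less than $\frac13+\frac23\cdot\frac14=\frac12$.

Fix $\lceil m/3\rceil$ blocks and reveal their assignments one at a time.  Fewer
than $m/3$ assignments are known before each step.  The next block is therefore
assigned to a given final set with conditional probability at most
$(m/n)/(2m/3)=3/(2n)$, and to one of its candidates with conditional probability
at most $6/n$.  There are at most $2^m$ ways to choose the blocks.  Hence the
probability that some description succeeds is at most
\[
  2^mn^{m/6}\cdot2^m(6/n)^{m/3}\le\bigl(8n^{-1/6}\bigr)^m\le\tfrac12,
\]
where we used $n\ge2^{24}$.

Now take the description that lists the cells actually written after round $t$,
their final contents, and the actual identifiers of the final sets.  The memory
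it defines differs from the true final memory only in cells last written in
rounds $s+1,\ldots,t$.  It thus predicts correctly for every element whose true
find avoids those cells.  With probability at least $1/2$ no description
succeeds, and then more than half of the possible finds probe such a cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K\ge2/\delta$ be an integer, to be chosen in terms of $c,\beta,\delta$.
Define
\[
  t_0=\lceil\log k(1)\rceil,\qquad
  y_j=2^{Kt_j},\qquad
  t_{j+1}=t_j+K\lceil\log k(y_j)\rceil,
\]
and let $J$ be the least index with $t_J>\nu$.

We first verify the hypotheses of Lemma~\ref{lem:epoch} for $s=t_j$ and
$t=t_{j+1}$, where $0\le j\le J-2$.  Since $k$ is nondecreasing and at least
two,
\[
  \sum_{t<i\le Ks}\frac{k(2^i)}{2^i}
  \le k(y_j)\,2^{-t}
  \le k(y_j)^{1-K}\,2^{-s}
  \le2^{1-K}\,2^{-s}.
\]
By~\eqref{eq:sublinear}, together with $k(1)\le2^s$, $s\ge1$, and
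$\delta K\ge2$,
\[
  \sum_{i>Ks}\frac{k(2^i)}{2^i}
  \le c\,2^s\sum_{i>Ks}2^{-\delta i}
  =\frac{c\,2^{(2-\delta K)s}}{2^\delta-1}\,2^{-s}
  \le\frac{c\,2^{2-\delta K}}{2^\delta-1}\,2^{-s}.
\]
Choose $K$ so large that the two coefficients of $2^{-s}$ on the right sum to at
most $\eta/c$.  The rounds after $t$ then write at most
$cn^2\sum_{i>t}k(2^i)/2^i\le\eta m$ cells.  This choice also gives
$2^{-K}\le\eta$.  Since $s+K\le t\le\nu$, we have $m=n2^{\nu-s}\ge n2^K$, and so
$n\le\eta m$.

The epochs $(t_j,t_{j+1}]$ are disjoint, and a cell is last written in at most
one of them.  By Lemma~\ref{lem:epoch}, a random find probes at least $(J-1)/4$
cells in expectation.

It remains to bound $J$ from below.  We have $2^{\lceil\log z\rceil}\le z^2$ for
$z\ge2$, and $g^{(i)}(y)\ge y\,k(y)^i$ for all $i\ge0$.  Therefore
\[
  y_0\le k(1)^{2K}\le g^{(2K^2)}(1),\qquad
  y_{j+1}\le y_j\,k(y_j)^{2K^2}\le g^{(2K^2)}(y_j).
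\]
As $y_J>n$, it follows that $L_k(n)\le2K^2(J+1)$.  Some find thus probes at least
$L_k(n)/(8K^2)-1/2$ cells, and we may take $\gamma=1/(8K^2)$.
\end{proof}

\paragraph{The inverse-Ackermann term.}
Fredman and Saks proved that, with cells of $O(\log n)$ bits and for $M\ge n$,
some sequence of $n-1$ unions and $M$ finds on $n$ singletons requires
$\Omega(M\alpha(M,n))$ probes~\cite{FredmanSaks1989}.  Suppose that $\MakeSet$
and $\Union$ have amortized cost $O(d)$, and that $\Find$ has amortized cost
$f\ge1$ on sets of size at most $n$.  For $M=dn$ the whole sequence costs
$O(Mf)$, so $f=\Omega(\alpha_d(n))$.  A worst-case bound on finds is in
particular an amortized bound, so it too must be $\Omega(\alpha_d(n))$.  Together
with Theorem~\ref{thm:lower}, this gives the optimality stated in
Section~\ref{sec:model}.

\section{Discussion}

The term $\alpha_d(n)$ in the worst-case bound explains why
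Table~\ref{tab:comparison} has two new rows for a fixed budget.  They cannot be
merged into one.  For $k=n$, a bound of $O(1+\log_k n)$ means constant-time
finds, and the Fredman--Saks bound then excludes constant amortized update time.
The $\log^* k$ in Corollary~\ref{cor:fixed} is only a convenient choice: the same
proof works for any $d$ with $\alpha_d(k)=O(1)$.

The structure never learns the size of a set.  It works with a weight that may
be as large as $n^2$ or, after a reset, as small as one.  A small weight does no
harm, and the quadratic excess is absorbed by evaluating the budget at
$2^{\lfloor s/2\rfloor}$, at the price of a constant factor in the height.  Light
unions discard weight for a different reason.  They prevent a very small loser
from raising the rank of a large tree, which is what ties the union time to the
smaller input.

One range of size-dependent budgets is not settled here.  For
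$k(x)=x^{1-o(1)}$, Theorem~\ref{thm:main} gives $O(\log\log n)$ worst-case finds,
but Theorem~\ref{thm:lower} does not apply.  Some hypothesis such
as~\eqref{eq:sublinear} is needed, because a linear budget lets every element
point directly to its set.  We do not determine the optimal find time for
intermediate budgets such as $x/\log^2x$.

\section{Conclusion}

Constant-time deletion is compatible with every combination of the classical
worst-case and amortized union-find tradeoffs, with time and space measured by
current set sizes.  The same structure is optimal for every effective,
polynomially sublinear union budget.  One family of rank thresholds accounts for
both kinds of bound: unions use it to keep paths short, and the amortized
analysis uses it to pay for path compression.

\end{document}
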